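\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb}
\title{Increasing spanning trees in random temporal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}
\newtheorem{corol}{Corollary}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\whp}{{\bf whp}}
\newcommand{\cG}{{\cal G}}

\begin{document}
\maketitle

\begin{abstract}
We determine the sharp threshold for the random temporal graph
$\cG(n,p)$ to contain an increasing copy of a given rooted spanning
tree $T$, for all bounded degree trees of height $H\ge 3\ln^{10}n$.
The threshold is $\Lambda(T)/n$, where $\Lambda(T)$ is the value of
an explicit convex program and lies between $H/e$ and $H$. The same
holds for maximum degree $\Delta$ whenever also
$H\gg\Delta\ln^2n/\ln\Delta$.
\end{abstract}

\section{Introduction}
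This paper is about spanning trees of a prescribed shape in a random
graph whose edges must be used in the order of their arrival.

Give the edges of $K_n$ independent labels, uniform in $[0,1]$. The
edges with labels at most $p$, together with their labels, form the
{\em random temporal graph} $\cG(n,p)$. It is a copy of $G(n,p)$ with
a random ordering of the edges. A copy of a rooted tree is {\em
increasing} if the labels increase along every path leaving the root.
We ask for which $p$ the graph $\cG(n,p)$ contains
\whp\footnote{With high probability, that is, with probability
tending to $1$ as $n\to\infty$.} an increasing copy of a given rooted
tree on $n$ vertices.

Without the labels, much is known. Krivelevich \cite{K} found the
order of the edge probability needed to embed a given spanning tree
of polynomially large maximum degree, in the worst case over such
trees. Montgomery \cite{Mo} proved Kahn's conjecture that $p=C\ln
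n/n$ suffices for bounded degree trees, and Frankston, Kahn,
Narayanan and Park \cite{FKNP} derived this from a general theorem on
thresholds.

The study of increasing paths goes back to Chv\'atal and Koml\'os
\cite{CK}. Lavrov and Loh \cite{LL} showed that $\cG(n,1)$ has an
increasing Hamilton path with probability at least $1/e-o(1)$, and
Martinsson \cite{Ma} proved their conjecture that it has one \whp.
Angel, Ferber, Sudakov and Tassion \cite{AFST} showed that for $\ln
n\ll np\ll n$ the longest increasing path has length $(1+o(1))enp$;
the range $np=\Theta(\ln n)$ was treated by Broutin, Kam\v{c}ev and
Lugosi \cite{BKL}. Casteigts, Raskin, Renken and Zamaraev \cite{CRRZ}
proved that a given vertex becomes the root of {\em some} increasing
spanning tree at $p=(2+o(1))\ln n/n$. See \cite{AMS} for temporal
subgraphs of fixed size, and \cite{Dir} for spanning trees in dense
deterministic temporal graphs.

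We know of no earlier result that locates the temporal threshold for
a spanning tree of bounded degree other than the path. A direct
application of \cite{FKNP}, with a separate time window for each
level, gives only $np=O(\Delta H\ln n)$ for a tree of height $H$ and
maximum degree $\Delta$. We find the threshold asymptotically as soon
as the height is not too small. Write $(n)_s=n(n-1)\cdots(n-s+1)$.

\begin{defin}
Let $T$ be a rooted tree on $n$ vertices. An assignment of positive
lengths $x_f$ to the edges of $T$ is {\em admissible} if
$$
(n)_{|S|}\prod_{f\in S}\frac{e\,x_f}{n}\ge 1
\qquad\mbox{for every } S\subseteq E(T)\,.
$$
Let $\Lambda(T)$ be the minimum, over admissible assignments, of the
largest total length of a path from the root to a leaf.
\end{defin}

One should think of $x_f/n$ as the time allotted to $f$. A fixed path
with $k$ edges is increasing, with all labels in a given interval of
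length $kx/n$, with probability $(kx/n)^k/k!\approx(ex/n)^k$. So
admissibility is a first moment condition, imposed on all parts of
$T$ at once. Single edges force $x_f\ge 1/e$, and $x\equiv 1$ is
admissible because $(n)_s\ge(n/e)^s$. Hence
$$
H/e\le\Lambda(T)\le H\,.
$$

\begin{theorem}\label{th1}
For every $\epsilon>0$ there is $C>0$ with the following property.
Let $T$ be a rooted tree on $n$ vertices with maximum degree at most
$\Delta$, where $\Delta\ge2$ is an integer. If $p\le 1$ and
$$
np\ge\max\left\{(1+\epsilon)\Lambda(T),\
\frac{C\Delta\ln^2n}{\ln\Delta},\ \ln^{10}n\right\},
$$
then \whp\ $\cG(n,p)$ contains an increasing copy of $T$.
\end{theorem}

The first term of the maximum is asymptotically best possible for
every tall enough tree, whatever its degrees.

\begin{theorem}\label{th2}
Let $0<\epsilon<1$ be fixed, and let $T$ be a rooted tree on $n$
vertices of height $H\gg\ln^2n$. If $np\le(1-\epsilon)\Lambda(T)$,
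then \whp\ $\cG(n,p)$ contains no increasing copy of $T$.
\end{theorem}

Thus $\Lambda(T)/n$ is the sharp threshold whenever $H\ge3\ln^{10}n$
and $H\gg\Delta\ln^2n/\ln\Delta$. The second term in Theorem
\ref{th1} cannot be improved in general either. For $\sqrt
n\le\Delta\le n/\ln n$ it has order $\Delta\ln n$, and by
\cite[Theorem 2]{K} there is a caterpillar of maximum degree at most
$\Delta$ and height $O(\Delta)$ that is \whp\ absent even from
$G(n,c\Delta\ln n/n)$, for a small constant $c>0$.

We state two consequences. The first is an analogue of Martinsson's
theorem for trees, and the second is an analogue for sparse graphs.

\begin{corol}\label{co1}
For every $\epsilon>0$ there is $c>0$ such that a random edge
ordering of $K_n$ contains \whp\ an increasing copy of any given
rooted spanning tree with height at most $(1-\epsilon)n$ and maximum
degree at most $cn/\ln n$.
\end{corol}

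\begin{corol}\label{co2}
Let $0<\epsilon<1$ be fixed and let $np\ge\ln^{10}n$. Then \whp\ the
least number of increasing paths that partition the vertex set of
$\cG(n,p)$ lies between $(1-\epsilon)/p$ and
$\lceil(1+\epsilon)/p\rceil$.
\end{corol}

Let us outline the proof of Theorem \ref{th1}. It uses the path
decomposition of Sleator and Tarjan \cite{ST}. Let $T_v$ be the
subtree consisting of $v$ and its descendants.

\begin{defin}
For each vertex $u$ that has children, choose one child $v$ with
$|T_v|$ largest, and call $uv$ {\em heavy}. All other edges are {\em
light}. The components left after deleting the light edges are the
{\em heavy paths} of $T$.
\end{defin}

We expose the edges in two rounds. Most of each long heavy path is
cut into pieces of polylogarithmic length, and each piece receives a
time window. The first round supplies disjoint increasing paths for
nearly all windows simultaneously (Lemma \ref{le4}). This step
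determines the constant in the threshold. We place these paths in
$T$, separated by short stretches of vertices that are not yet
embedded. A much sparser second round embeds everything else (Lemma
\ref{le6}). If linearly many vertices remain for the second round,
this works directly. Otherwise they are too few to be joined up in
the available time. In that case we show that the first round can
leave almost any vertex set of the right size uncovered, and we use
this freedom in the second round. A two-round scheme with a split
into two cases, there according to the number of leaves, was used
for ordinary spanning trees in \cite{K}.

Throughout, $n$ is assumed large in terms of all constants, and $a\gg
b$ means $a/b\to\infty$. Trees are drawn with the root on top.
Section 2 contains the proofs. In Section 3 we evaluate $\Lambda(T)$
for some trees and say what remains open.

\section{Proofs}
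Give each heavy edge $f$ the weight $\omega_f=1$. For a light edge
$f=uv$, where $u$ is the parent, put $\rho_f=|T_u|/|T_v|$ and
$\omega_f=\min\{\Delta,\lceil\rho_f\rceil\}$.

\begin{lemma}\label{le1}
A path starting at the root has at most $\log_2n$ light edges, and
their total weight is at most $3\Delta\ln n/\ln\Delta$. Also,
$\sum_{f\ni u}1/\omega_f\le4$ for every vertex $u$.
\end{lemma}

\Proof Every light edge has $\rho_f\ge2$, and the product of these
ratios along a path from the root is at most $n$. This bounds the
number of light edges. For $2\le z\le\Delta$ we have $z/\ln z\le
1.5\,\Delta/\ln\Delta$. Therefore
$\omega_f\le2\min\{\Delta,\rho_f\}\le3\Delta\ln\rho_f/\ln\Delta$,
which bounds their weight.

The edge from $u$ to its parent and the heavy edge below $u$
contribute at most $1$ each to the last sum. The light edges below
$u$ contribute at most $\sum(1/\Delta+1/\rho_f)\le2$.\hfill$\Box$

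\bigskip

For $0\le s\le n$ put
$$
g(s)=\ln\frac{n^s}{(n)_s}=\sum_{i=0}^{s-1}\ln\frac{n}{n-i}\,.
$$
This is a convex function of $s$. A list of at most $n$ positive
numbers has {\em slack} $\beta$ if each of its sublists
$y_1,\ldots,y_s$ satisfies $\sum_i\ln(ey_i)\ge g(s)+\beta s$. So an
assignment is admissible exactly when it has slack $0$.

\begin{lemma}\label{le2}
For every $0<\alpha\le1/100$ there are $K\ge1$ and $0<\delta\le1/4$
such that, for all nonnegative integers $r,s,c$ with $r\le\delta n$
and $r+s+c\le n$,
$$
g(r)\le\alpha r\qquad\mbox{and}\qquad
g(r+s+c)-g(r)\le g(s)+\alpha s+c\ln K\,.
$$
\end{lemma}

\Proof The first bound holds for small $\delta$, since $g(r)\le
-r\ln(1-\delta)$. For $t\le n-r$,
$$
g(r+t)-g(r)-g(t)=\sum_{i=0}^{t-1}\ln\frac{n-i}{n-r-i}\,.
$$
The summands are nondecreasing in $i$. Their average over $0\le
i<n-r$ is $\frac{1}{n-r}\ln\binom nr$, which is at most $\alpha/2$
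for small $\delta$. Hence $g(r+t)-g(r)\le g(t)+\alpha t/2$.

Take $t=s+c$, and consider $g(s+c)-g(s)=\ln(n^c/(n-s)_c)$. If $s\le
n/2$, this is at most $c\ln(2e)$. If $s>n/2$, it is at most
$$
\ln\frac{n^c}{c!}=c\ln\frac6\alpha+\ln\frac{(\alpha n/6)^c}{c!}
\le c\ln\frac6\alpha+\frac{\alpha n}{6}
\le c\ln\frac6\alpha+\frac{\alpha s}{2}\,.
$$
So $K=7/\alpha$ works.\hfill$\Box$

\bigskip

Fix $\alpha,K,\delta$ as in Lemma \ref{le2}, and fix an integer
$M\ge6/\alpha$ with $M!\le(e^{\alpha-1}M)^M$. We now make time
discrete. The integers $1,\ldots,J$, where $J=\lfloor Mnp\rfloor$,
are called {\em ticks}. Let $X=\binom{[n]}2\times[J]$, and let $X_q$
denote a random subset containing each element of $X$ independently
with probability $q$. A {\em timed copy} of a rooted tree is a copy
in $K_n$ together with a tick for each edge, such that the ticks
strictly increase away from the root. We regard it as a subset of
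$X$. The next lemma uses McDiarmid's coupling argument \cite{Mc}.

\begin{lemma}\label{le3}
Let $q=1/(Mn)$. The probability that $\cG(n,p)$ contains an
increasing copy of $T$ is at least the probability that $X_q$
contains a timed copy of $T$.
\end{lemma}

\Proof Give a pair of vertices the tick $j\le J$ if its label lies in
$((j-1)q,jq]$. A timed copy in the resulting subset of $X$ is an
increasing copy in $\cG(n,p)$. Pass from this subset to $X_q$ by
changing the distribution at one pair at a time, and condition on all
other pairs. A timed copy uses each pair at most once. So either a
timed copy exists regardless of the current pair, or there is a set
$A$ of ticks such that a timed copy exists exactly when this pair
receives a tick from $A$. The latter event has probability $|A|q$
before the change and $1-(1-q)^{|A|}\le|A|q$ after it.\hfill$\Box$

\bigskip

Let $W_1$ and $W_2$ be independent copies of $X_{q_1}$ and $X_{q_2}$,
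where
$$
q_1=\frac{e^{-\alpha}}{Mn}\,,\qquad q_2=\frac{1-e^{-\alpha}}{Mn}\,.
$$
By Lemma \ref{le3} and monotonicity, it suffices to find \whp\ a
timed copy of $T$ in $W_1\cup W_2$.

We begin with $W_1$. The proof below uses planting in the form given
by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. Overlaps are
counted by their number of components, as in \cite{KNP}. A {\em timed
path} is a timed copy of a path rooted at one end.

\begin{lemma}\label{le4}
There is $C_0=C_0(\alpha)$ for which the following holds. Let $k$ be
a positive multiple of $M$, and let $U\subseteq[n]$ satisfy
$|U|\ge(1-\delta)n$ and $|U|\ge N(k+1)$. Let
$y_1,\ldots,y_N\in[1/e,2K]$, and suppose that the list containing $k$
copies of each $y_i$ has slack $5\alpha$. Let $I_1,\ldots,I_N$ be
intervals of ticks with $|I_i|\ge e^{\alpha}Mky_i$, such that no tick
lies in more than $w$ of them. Then, with probability at least
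$1-2/n$, for all but at most $C_0(w+\ln n)$ indices $i$ one can
choose a timed path $P_i\subseteq W_1$ with $k$ edges, with vertices
in $U$ and ticks in $I_i$, so that these paths are vertex disjoint.
\end{lemma}

\Proof Let $L$ be the disjoint union of $N$ paths with $k$ edges
each. Split the $i$-th path into $k/M$ {\em blocks} of $M$
consecutive edges. Assign to these blocks, in order, consecutive
subintervals of $I_i$ with $m_i=\lceil M^2y_i\rceil+M$ ticks each.
They fit because $m_i\le M^2y_i+2M\le e^{\alpha}M^2y_i$. By the
choice of $M$,
\begin{equation}\label{eq1}
\binom{m_i}{M}\ge\frac{(M^2y_i)^M}{M!}\ge(e^{1-\alpha}My_i)^M.
\end{equation}
Map $V(L)$ to $U$ by a uniformly random injection. Independently, for
each block choose a uniformly random $M$-subset of its subinterval,
and give these ticks to its edges in increasing order. This produces
a random subset of $X$ of size $Nk$. Let $\mu$ be its distribution,
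and let $S,S'$ be independent samples from $\mu$.

Fix $S$ and $A\subseteq S$. Suppose that $|A|=s$ and that the pairs
of $A$ form $c$ maximal paths, so that they span $s+c$ vertices. We
estimate $\Pr[A\subseteq S']$. The preimage in $L$ of one of these
paths is determined by the preimage of its first edge and by an
orientation. At most $wM$ edges of $L$ can receive any given tick. So
there are at most $(2wM)^c$ choices for all the preimages.

Fix one choice, with edge set $F\subseteq E(L)$, and write $y_f=y_i$
for an edge $f$ of the $i$-th path. By Lemma \ref{le2} with
$r=n-|U|$, the injection agrees with this choice with probability
$$
\frac1{(|U|)_{s+c}}\le n^{-s-c}\,e^{g(s)+\alpha s}K^c.
$$
At most $2c$ blocks meet $F$ without being contained in it. Apply
(\ref{eq1}) to the blocks contained in $F$. The ticks on $F$ are then
the required ones with probability at most
$$
(6KM)^{2Mc}\prod_{f\in F}(e^{1-\alpha}My_f)^{-1}
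\le(6KM)^{2Mc}M^{-s}e^{-g(s)-4\alpha s}.
$$
Multiplying, we obtain, for a constant $C'=C'(\alpha)$,
$$
\Pr[A\subseteq S']\le(C'w/n)^c\,(e^{-2\alpha}q_1)^s.
$$
A subset of $S$ is determined by the first edges and the lengths of
its maximal paths. Since $Nk\le n$, it follows that
\begin{equation}\label{eq2}
\sum_{A\subseteq S}\Pr[A\subseteq S']
\left(\frac{e^\alpha}{q_1}\right)^{|A|}
\le\Big(1+\frac{C'w}{n}\sum_{j\ge1}e^{-\alpha j}\Big)^{Nk}
\le e^{C'w/\alpha}.
\end{equation}

Now let $S$ be random and independent of $W_1$, and put $Y=W_1\cup
S$. Define
$$
Z(Y)=q_1^{-Nk}\sum_{S''\subseteq Y}\mu(S'')\,,\qquad
Z^*=q_1^{-Nk}\sum_{S''\subseteq Y}\mu(S'')\,e^{\alpha|S''\cap S|}.
$$
For each $Y_0\subseteq X$ we have $\Pr[Y=Y_0]=Z(Y_0)\Pr[W_1=Y_0]$.
Hence $\Pr[Z(Y)\le1/n]\le1/n$. Given $S$, a set $S''$ in the support
of $\mu$ lies in $Y$ with probability $q_1^{Nk-|S''\cap S|}$. So
(\ref{eq2}) gives $\mathbb{E}Z^*\le e^{C'w/\alpha}$. By Markov's
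inequality, with probability at least $1-2/n$ we have $Z^*\le
n^2e^{C'w/\alpha}Z(Y)$. In that event some $S''\subseteq Y$ in the
support of $\mu$ satisfies
$$
|S''\setminus W_1|\le|S''\cap S|\le
\frac{C'w}{\alpha^2}+\frac{2\ln n}{\alpha}\,.
$$
Discard those paths of $S''$ that are not contained in
$W_1$.\hfill$\Box$

\bigskip

For the second round we need the theorem of Frankston, Kahn,
Narayanan and Park \cite[Theorem 1.6]{FKNP}, in its usual form for
binomial random sets.

\begin{lemma}[\cite{FKNP}]\label{le5}
There is an absolute constant $K_0$ with the following property. Let
$S$ be a random subset of $X$ with at most $n$ elements, such that
$\Pr[A\subseteq S]\le\rho^{|A|}$ for all $A\subseteq X$. If $q\ge
K_0\rho\ln n$, then \whp\ $X_q$ contains a set from the support of
$S$.
\end{lemma}

Put $b=\lceil\ln n\rceil$ and $\lambda=\lceil C_1\ln n\rceil$, where
$C_1=C_1(\alpha)$ is large enough that
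\begin{equation}\label{eq3}
q_2\ge K_0\,\frac{4e(1+e/\delta)^2}{\lambda n}\,\ln n\,.
\end{equation}
Given $W_1$, a {\em frame} consists of a set $B\subseteq V(T)$, an
injection $\phi:B\to[n]$, and an interval of ticks $I_f$ for each
edge $f$ of $T$, subject to three conditions.
\begin{itemize}
\item[(F1)] If $f'$ lies immediately below $f$, then every tick of
$I_f$ precedes every tick of $I_{f'}$.
\item[(F2)] If both ends of $f$ are in $B$, then $I_f$ is a single
tick $j$, and $(\phi(f),j)\in W_1$. Every other edge is called {\em
open} and has $|I_f|=\lambda\omega_f$.
\item[(F3)] If $z$ is the top vertex of a component of $T[B]$, then
the $b$ nearest ancestors of $z$ exist, lie on the heavy path of $z$,
and are outside $B$.
\end{itemize}
The {\em free set} of the frame is $R=[n]\setminus\phi(B)$. The next
lemma passes from a random placement of vertices to a spread
distribution on edges, a device used in \cite{PSSS}.

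\begin{lemma}\label{le6}
Fix $W_1$ and $0<r\le n$. Suppose there is a probability distribution
on frames such that always $|R|\ge r$, and
$$
\Pr[V_0\subseteq R]\le\left(\frac{r}{\delta n}\right)^{|V_0|}
\qquad\mbox{for all }V_0\subseteq[n]\,.
$$
Then \whp\ $W_1\cup W_2$ contains a timed copy of $T$.
\end{lemma}

\Proof Sample a frame. Extend $\phi$ by a uniformly random bijection
from $V(T)\setminus B$ to $R$, and give each open edge $f$ an
independent uniform tick from $I_f$. Let $S\subseteq X$ consist of
the images of the open edges with their ticks. By (F1) and (F2),
$S\cup W_1$ always contains a timed copy of $T$. By Lemma \ref{le5}
and (\ref{eq3}), it is enough to show that every $A\subseteq X$, of
size $s$ say, satisfies
\begin{equation}\label{eq4}
\Pr[A\subseteq S]\le
\left(\frac{4e(1+e/\delta)^2}{\lambda n}\right)^{s}.
\end{equation}

We first claim that from any set $F$ of $s$ open edges one can delete
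at most $s/b$ edges so that no remaining path joins two vertices of
$B$. For each $z$ as in (F3), call the path of $b$ edges immediately
above $z$ its {\em stretch}. By (F3), the stretches are edge
disjoint. Delete one edge from each stretch contained in $F$.

To see that this suffices, consider a path in $F$ with both ends in
$B$ and no inner vertex in $B$. Let $a$ be its top vertex. If $a$ is
an end, let $z$ be the other end. Otherwise one of the two branches
below $a$ starts with a light edge, and we let $z$ be the end of that
branch. The edge above $z$ is open, so $z$ is the top of a component
of $T[B]$. The vertex $a$ is either in $B$ or off the heavy path of
$z$, so it is not among the $b$ nearest ancestors of $z$. Thus the
path contains the stretch of $z$, and has lost an edge. The claim
follows.

Now condition on a frame for which $A\subseteq S$ is possible. The
pairs of $A$ then form a forest. Let $V(A)$ be its vertex set, and
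put $V_0=V(A)\cap R$ and $v=|V_0|$. By the claim, this forest has a
spanning subforest $A'$ with $s'\ge s-s/b$ edges, each component of
which has at most one vertex outside $R$. Root each component at that
vertex if there is one, and arbitrarily otherwise. Then $s'\le v$,
and exactly $v-s'$ roots lie in $R$.

We sum over the possible preimages in $T$ of the vertices of $V_0$.
Each choice of preimages has probability $1/(|R|)_v\le(e/|R|)^v$. An
element of $A$ that corresponds to an open edge $f$ then receives its
tick with probability at most $1/(\lambda\omega_f)$. Each root in $R$
has at most $|R|$ possible preimages. The preimage of any other
vertex of $V_0$ is a neighbor of the preimage of its parent in $A'$,
and by Lemma \ref{le1} the sum of $1/\omega_f$ over these options is
at most $4$. The conditional probability of $A\subseteq S$ is
therefore at most
$$
\left(\frac e{|R|}\right)^{v}|R|^{v-s'}\,\frac{4^{s'}}{\lambda^{s}}
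\le e^v\left(\frac4\lambda\right)^{s}r^{-s'}
\le\left(\frac{en}{r}\right)^{v}\left(\frac{4e}{\lambda n}\right)^{s}.
$$
In the last step we used $s'\le v$ and $n^{s-s'}\le n^{s/b}\le e^s$.
Averaging over frames gives
$$
\Pr[A\subseteq S]\le\left(\frac{4e}{\lambda n}\right)^{s}
\sum_{V_0\subseteq V(A)}\left(\frac e\delta\right)^{|V_0|}.
$$
Since $|V(A)|\le2s$, this proves (\ref{eq4}).\hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{th1}.} We may assume
$\epsilon\le1$. Take $\alpha=\epsilon/100$, and put
$$
h=np,\quad\theta=e^{9\alpha},\quad\Gamma=(b+1)\lambda,\quad
k=M\Gamma,\quad\eta=\frac{\alpha}{\lambda\ln n},\quad
D=\frac{\eta h}{k},\quad\nu=\frac{n}{\eta h}\,.
$$
Both $k$ and $1/\eta$ have order $\ln^2n$. Since $\ln^{10}n\le h\le
n$, we have $D\to\infty$ and $\nu\ge\ln n$. Choose $C$ so that the
hypothesis implies $3\lambda\Delta\ln n/\ln\Delta\le\alpha h$. Every
heavy path has at most $H+1\le e\Lambda(T)+1\le3h$ vertices.

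Take an optimal admissible assignment, and lower to $K$ all lengths
exceeding $K$. The resulting lengths $x_f\in[1/e,K]$ have slack
$-\alpha$, by Lemma \ref{le2} with $r=0$. Let $d(v)\le\Lambda(T)$ be
the total length of the path from the root to $v$.

\medskip

\noindent{\em Deadlines.} Working downwards, we give each heavy path
$Q=(v_0,v_1,\ldots)$ a starting time $a_Q$, and each $v\in Q$ the
deadline
$$
\tau(v)=\big\lfloor a_Q+\theta M(d(v)-d(v_0))+8\lambda\eta
h\big\rfloor\,.
$$
If $v_0$ is the root, put $a_Q=0$. Otherwise let $f=uv_0$ be the
light edge above $Q$, and put $a_Q=\tau(u)+\lambda\omega_f$ and
$I_f=\{\tau(u)+1,\ldots,a_Q\}$. By Lemma \ref{le1},
$$
\tau(v)\le\theta M\Lambda(T)+8\lambda\eta h(1+\log_2n)+\alpha h
\le Mh\left(\frac{\theta}{1+\epsilon}+13\alpha\right)\le Mh\,,
$$
so every deadline is at most $J$. To satisfy (F1), it remains to give
the edges of each $Q$ successive intervals after $a_Q$, so that the
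interval of the edge entering $v$ ends by $\tau(v)$.

\medskip

\noindent{\em Tracks.} A {\em period of type $x$}, where $1/e\le x\le
K$, is an interval of $\lfloor\theta Mkx\rfloor$ ticks. Its first
$\Gamma$ ticks form its {\em gap}, and the rest form its {\em
window}. The window has at least $e^{8\alpha}Mkx$ ticks, since
$\alpha Mk/e\ge\Gamma+1$. A {\em track} is a sequence of consecutive
periods.

Call a heavy path $Q$ {\em long} if it has $|Q|\ge\eta h$ vertices.
There are at most $\nu$ long paths. Each of them receives a {\em main
track}, which starts at tick $a_Q+1$ and has
$$
N_Q=\left\lfloor\frac{(1-\eta)|Q|}{k+1+b}\right\rfloor
$$
periods. The type of the $j$-th period is the average length of the
$k$ edges between $v_{(j-1)k}$ and $v_{jk}$, so this period ends by
$\tau(v_{jk})\le J$. We also create $\sigma=\lfloor3C_0\nu/D\rfloor$
{\em spare tracks}; note that $\sigma\le\nu$. Each starts at tick $1$
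and has as many periods of type $1/e$ as fit into $[J]$.

We shall look for a timed path on $k+1$ vertices in the window of
each period of each track. Let $n_1$ and $n_2$ be the numbers of
vertices this requires for the main and the spare tracks,
respectively. Then $n_1\le(1-\eta)n$, and
\begin{equation}\label{eq5}
n_2\le3\sigma h=O\left(\frac{nk}{\eta^2h}\right)
=O\left(\frac{n}{\ln^4n}\right).
\end{equation}
In particular, $r=n-n_1-n_2$ is positive.

To a period of type $x$ attach the number $y=e^{7\alpha}x\le2K$. We
check that the list with $k$ copies of each $y$ has slack $5\alpha$.
Consider a sublist with $s_1$ entries from main tracks and $s_2$ from
spare tracks. If it has $t$ entries from some main period, select the
$t$ shortest of the $k$ edges of $T$ defining that period. Their
geometric mean length is at most the type of the period. The selected
edges are distinct, and their lengths have slack $-\alpha$. So the
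sum of $\ln(ey)$ over the sublist is at least
$$
7\alpha(s_1+s_2)+g(s_1)-\alpha s_1\,.
$$
As $s_2\le n_2\le\delta n$, Lemma \ref{le2} gives $g(s_1+s_2)\le
g(s_1)+\alpha(s_1+s_2)$, and the required slack follows.

Thus Lemma \ref{le4} applies to our windows, with $w=2\nu$, for every
$U$ with $|U|\ge\max\{(1-\delta)n,n-r\}$. Call $U$ {\em good} if
$W_1$ contains vertex disjoint timed paths with $k$ edges inside $U$
for all but at most $3C_0\nu$ of the windows. Each such $U$ is good
with probability at least $1-2/n$.

\medskip

\noindent{\em Building a frame.} Suppose $U$ is good, and fix the
corresponding paths. A period is {\em successful} if it has received
a path. A track is {\em bad} if more than $D$ of its periods are
unsuccessful. At most $\sigma$ tracks are bad. So we can replace the
bad main tracks by distinct spare tracks that are not bad. From the
spare track given to $Q$ we keep the first $N_Q$ periods lying
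entirely after $a_Q$. They exist, since the $j$-th such period ends
by
$$
a_Q+(j+1)\theta Mk/e\le a_Q+\theta M(d(v_{jk})-d(v_0))+\theta Mk\,,
$$
and hence by $\tau(v_{jk})\le J$. The right-hand side also bounds the
end of the $j$-th period of a main track.

Every long path $Q$ now has $N_Q$ periods, of which at most $D$ are
unsuccessful. Its $j$-th successful period is among the first $j+D$.
Since $\theta MKk(D+2)\le\lambda\eta h$, this period ends by
\begin{equation}\label{eq6}
a_Q+\theta M\big(d(v_{(j-1)k})-d(v_0)\big)+\lambda\eta h\,.
\end{equation}

Go down $Q$, taking its successful periods in order. For each of
them, leave the next $b$ vertices of $Q$ outside $B$. Put the
following $k+1$ vertices into $B$, and map them onto the timed path
of the period, keeping its ticks. At most $b+1$ heavy edges enter the
$b$ skipped vertices and the first mapped vertex. Give them
successive intervals of $\lambda$ ticks in the gap of the period.

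The vertices of $Q$ that remain at the bottom form its {\em tail}.
Their number is at least $\eta|Q|$ and at most
$\eta|Q|+(D+1)(k+1+b)\le7\eta h$. If $Q$ is not long, all of $Q$ is
its tail. Give the heavy edges entering tail vertices successive
intervals of $\lambda$ ticks, starting right after the last period
used, or right after $a_Q$ if there is none.

All vertices handled with the $j$-th successful period or later lie
at or below $v_{(j-1)k}$. So (\ref{eq6}) and the bound on the tail
show that all deadlines are met. The top vertex of each heavy path is
outside $B$, so all light edges are open. We have obtained a frame.
Its periods come from distinct tracks for distinct heavy paths, and
therefore
\begin{equation}\label{eq7}
n_1-3C_0\nu(k+1)\le|B|\le n_1\,.
\end{equation}

\medskip

\noindent{\bf Case 1.} $r\ge\delta n$.\\
The set $U=[n]$ is \whp\ good. The frame built from it has $|R|\ge
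n-n_1\ge r$. Since $r/(\delta n)\ge1$, Lemma \ref{le6} applies to the
distribution concentrated on this single frame.

\medskip

\noindent{\bf Case 2.} $r<\delta n$.\\
By Markov's inequality, with probability at least $1-4/n$ at least
half of the sets $U$ of size $n-r=n_1+n_2$ are good. Fix such a
$W_1$. For each good $U$ of this size we modify the frame so that its
free set becomes exactly $[n]\setminus U$.

By (\ref{eq5}) and (\ref{eq7}), the set $U\setminus\phi(B)$ has at
most $n_2+3C_0\nu(k+1)=O(n/\ln^4n)$ vertices. In the tail of each
long path, mark every $(b+1)$-st vertex. The long paths contain at
least $n_1\ge n/2$ vertices, and each of their tails has at least
$\eta|Q|\ge\eta^2h\gg b$ vertices. So the number of marked vertices
is at least $\eta n/(4(b+1))=\Omega(n/\ln^3n)$. Add
$|U\setminus\phi(B)|$ marked vertices to $B$, and map them onto
$U\setminus\phi(B)$. Each added vertex is isolated in $T[B]$ and
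satisfies (F3). The open edges and their intervals are unchanged, so
we again have a frame.

Now choose $U$ uniformly among the good sets of size $n-r$. Then
$|R|=r$, and for every nonempty $V_0\subseteq[n]$,
$$
\Pr[V_0\subseteq R]\le2\left(\frac rn\right)^{|V_0|}
\le\left(\frac r{\delta n}\right)^{|V_0|}.
$$
So Lemma \ref{le6} applies here as well.

\medskip

In both cases $W_1\cup W_2$ contains \whp\ a timed copy of $T$, and
Lemma \ref{le3} finishes the proof.\hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{th2}.} Take
$\alpha=\epsilon/100$, let $K$ be as in Lemma \ref{le2}, and now put
$k=\lceil4\ln n/\alpha\rceil$. If an increasing path has first label
$t$ and last label $t'$, call $\lceil nt'\rceil-\lfloor nt\rfloor$
its {\em span}. We claim that \whp\ every family of $m\ge1$ vertex
disjoint increasing paths with $k$ edges each, with spans
$\ell_1,\ldots,\ell_m$, satisfies
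\begin{equation}\label{eq8}
\sum_{i=1}^mk\ln\frac{e\ell_i}{k}\ge g(mk)-\alpha mk\,.
\end{equation}
There are at most $n^{2m}$ ways to choose the intervals $[\lfloor
nt\rfloor,\lceil nt'\rceil]$ for the $m$ paths. For a choice that
violates (\ref{eq8}), the expected number of families is at most
$$
(n)_{m(k+1)}\prod_{i=1}^m\frac{(\ell_i/n)^k}{k!}
\le n^me^{-g(mk)}\prod_{i=1}^m\left(\frac{e\ell_i}{k}\right)^k
\le n^me^{-\alpha mk}\le n^{-3m}.
$$
Summing over the intervals and over $m$ proves the claim.

Assume that (\ref{eq8}) holds for all families, and that $\cG(n,p)$
contains an increasing copy of $T$. Cut each heavy path of the copy,
from the top, into vertex disjoint {\em pieces} of $k$ edges, leaving
at most $k$ vertices at the bottom. Let $\ell_i$ be the span of the
$i$-th piece. For all integers $0\le s_i\le k$ with sum $s$ we have
\begin{equation}\label{eq9}
\sum_is_i\ln\frac{e\ell_i}{k}\ge g(s)-\alpha s\,.
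\end{equation}
Indeed, the left side minus the right side is concave in each $s_i$.
So it suffices to consider $s_i\in\{0,k\}$, and this case is
(\ref{eq8}).

Put $x_f=\min\{K,e^{2\alpha}\ell_i/k\}$ for the edges of the $i$-th
piece, and $x_f=K$ for all other edges. Suppose $S\subseteq E(T)$ has
$c$ edges of length $K$ and $s$ shorter ones. By (\ref{eq9}) and
Lemma \ref{le2},
$$
\sum_{f\in S}\ln(ex_f)\ge g(s)+\alpha s+c\ln K\ge g(s+c)\,.
$$
So the assignment is admissible.

A path from the root contains at most $H/k$ whole pieces. Its labels
increase, so their spans add up to at most $np+2H/k$. Apart from
these pieces, it has at most one edge following each of them, and at
most $k+1$ further edges for each heavy path it meets. Hence
$$
\Lambda(T)\le e^{2\alpha}\Big(np+\frac{2H}k\Big)+\frac{KH}{k}
+K(k+1)(1+\log_2n)=e^{2\alpha}np+o(H)\,.
$$
As $H\le e\Lambda(T)$ and $e^{2\alpha}(1-\epsilon)<1$, this
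contradicts $np\le(1-\epsilon)\Lambda(T)$.\hfill$\Box$

\bigskip

\noindent{\bf Proof of Corollaries \ref{co1} and \ref{co2}.} For
Corollary \ref{co1}, apply Theorem \ref{th1} with $p=1$ and
$\Delta=\lfloor cn/\ln n\rfloor$, using $\Lambda(T)\le H$.

For Corollary \ref{co2}, let $m=\lceil(1+\epsilon)/p\rceil$. Take a
binary tree with $m$ leaves and height $\lceil\log_2m\rceil$. Extend
its leaves by paths of nearly equal lengths to get a tree on $n$
vertices. This tree has height at most $n/m+O(\ln n)\le
np/(1+\epsilon/2)$, so by Theorem \ref{th1} it has \whp\ an
increasing copy. The $m$ heavy paths of this copy form the required
partition.

Conversely, let $m=\lfloor(1-\epsilon)/p\rfloor\le n/\ln^{10}n$, and
assume $m\ge1$. A partition into fewer than $m$ increasing paths can
be refined to one with exactly $m$. The expected number of these is
at most
$$
\sum_{k_1+\cdots+k_m=n-m}\frac{n!\,p^{n-m}}{k_1!\cdots k_m!}
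=\frac{n!\,(pm)^{n-m}}{(n-m)!}\le n^m(1-\epsilon)^{n-m}=o(1)\,.
$$
This proves the lower bound.\hfill$\Box$

\section{Concluding remarks}
Both ends of the range $H/e\le\Lambda(T)\le H$ are attained
asymptotically. The trees in the proof of Corollary \ref{co2} have
$\Lambda(T)\sim H$, as one sees by taking for $S$ the edges of all
the added paths. On the other hand, suppose that for some $t=o(H)$
only $o(n)$ vertices have a descendant at distance $t$. Give length
$e^{2\alpha-1}$ to the edges entering these vertices and length $K$
to the others. This is admissible by Lemma \ref{le2}, so
$\Lambda(T)\sim H/e$. A uniformly random rooted labeled tree is \whp\
of this kind.

Intermediate values occur as well. Consider the comb with $\sqrt n$
teeth of $\sqrt n$ vertices each, rooted at an end of its spine. Here
$\Lambda(T)\sim c\sqrt n$, where $c\approx1.19$ is the solution of
$\int_0^1\ln(ec-u)\,du=1$. The lower bound comes from $x_f\ge1/e$ on
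the spine and from the constraint for the set of all tooth edges. For
the upper bound, use lengths slightly above $1/e$ on the spine and
slightly above $c-u/e$ on the tooth at depth $u\sqrt n$. These are
admissible because $\int_0^z\ln((ec-1+w)(1-w))\,dw$ is concave in $z$
and vanishes at $z=0$ and $z=1$.

Our results do not determine the threshold for trees of very small
height, and the exponent $10$ is surely not optimal. We expect that
for bounded degree trees the threshold always has order $(H+\ln
n)/n$, and that it is asymptotic to $\Lambda(T)/n$ whenever $H\gg\ln
n$.

At the other extreme, Theorem \ref{th1} says nothing when
$\Lambda(T)=(1-o(1))n$. In particular, it does not imply Martinsson's
theorem. It remains open whether a random edge ordering of $K_n$
contains \whp\ an increasing copy of any given bounded degree rooted
spanning tree. Corollary \ref{co1} leaves only the trees of height
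$(1-o(1))n$ to be decided.

\begin{thebibliography}{99}

\bibitem{AFST} O. Angel, A. Ferber, B. Sudakov and V. Tassion, Long
monotone trails in random edge-labellings of random graphs, {\em
Combin. Probab. Comput.} 29 (2020), 22--30.

\bibitem{AMS} H. Austin, G. B. Mertzios and P. G. Spirakis, Sharp
thresholds for temporal motifs and doubling time in random temporal
graphs, arXiv:2602.01847.

\bibitem{BKL} N. Broutin, N. Kam\v{c}ev and G. Lugosi, Increasing
paths in random temporal graphs, {\em Ann. Appl. Probab.} 34 (2024),
5498--5521.

\bibitem{CRRZ} A. Casteigts, M. Raskin, M. Renken and V. Zamaraev,
Sharp thresholds in random simple temporal graphs, {\em SIAM J.
Comput.} 53 (2024), 346--388.

\bibitem{CK} V. Chv\'atal and J. Koml\'os, Some combinatorial
theorems on monotonicity, {\em Canad. Math. Bull.} 14 (1971),
151--157.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park,
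Thresholds versus fractional expectation-thresholds, {\em Ann. of
Math.} 194 (2021), 475--495.

\bibitem{KNP} J. Kahn, B. Narayanan and J. Park, The threshold for
the square of a Hamilton cycle, {\em Proc. Amer. Math. Soc.} 149
(2021), 3201--3208.

\bibitem{K} M. Krivelevich, Embedding spanning trees in random
graphs, {\em SIAM J. Discrete Math.} 24 (2010), 1495--1500.

\bibitem{LL} M. Lavrov and P.-S. Loh, Increasing Hamiltonian paths in
random edge orderings, {\em Random Structures Algorithms} 48 (2016),
588--611.

\bibitem{Ma} A. Martinsson, Most edge-orderings of $K_n$ have maximal
altitude, {\em Random Structures Algorithms} 54 (2019), 559--585.

\bibitem{Mc} C. McDiarmid, Clutter percolation and random graphs,
{\em Math. Programming Stud.} 13 (1980), 17--25.

\bibitem{Mo} R. Montgomery, Spanning trees in random graphs, {\em
Adv. Math.} 356 (2019), 106793.

\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, A
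second moment proof of the spread lemma, arXiv:2209.11347.

\bibitem{PSSS} H. T. Pham, A. Sah, M. Sawhney and M. Simkin, A
toolkit for robust thresholds, arXiv:2210.03064.

\bibitem{ST} D. D. Sleator and R. E. Tarjan, A data structure for
dynamic trees, {\em J. Comput. System Sci.} 26 (1983), 362--391.

\bibitem{Dir} {\em Universality of bounded degree transversal
spanning trees and optimal spanners in Dirac-type temporal graphs},
arXiv:2612.29322.

\end{thebibliography}

\end{document}
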